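\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}
\def\om{\omega}
\def\cC{\mathcal C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Mutual percolation on the square lattice has no phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Bu}, Buldyrev, Parshani, Paul, Stanley and Havlin studied networks with several layers, in which a vertex survives only if it is connected, in every layer, to a giant set of survivors. On random graphs this set collapses abruptly, and no large clusters are left behind. Simulations suggest that nothing of the kind happens on the square lattice.

We prove that on the square lattice, for any number of layers and all parameter values, including critical ones, the infinite set of survivors is a union of finite self-supporting sets. So wired and free boundary conditions give the same clusters, and the law of the cluster size has no jump at the threshold. We do not decide whether an infinite cluster exists at the threshold itself.
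\end{abstract}

\section{Introduction and statement of the main result}

Consider the square lattice $\Z^2$, and fix an integer $L\ge2$ and numbers $p_1,\dots,p_L\in(0,1)$. For each edge and each \emph{layer} $i\le L$, independently, the edge is declared $i$-open with probability $p_i$, and $i$-closed otherwise. A set $A$ of vertices is \emph{mutually connected} if, for every $i$, any two of its vertices are joined by an $i$-open path inside $A$. Two such sets with a common vertex have a mutually connected union. Hence each vertex $x$ belongs to a largest one, its \emph{mutual cluster} $\cC(x)$.

The model can also be seen as a cascade of failures. Delete every vertex whose cluster in some layer is finite, do the same in the remaining graph, and so on. Let $M$ be the set of vertices that are never deleted. Call a set $A$ \emph{viable} if, in every layer, each vertex of $A$ starts an infinite self-avoiding open path inside $A$. Then $M$ is the largest viable set. We put $\theta=P(0\in M)$.

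These descriptions correspond to opposite boundary conditions. The set $M$ appears in the limit when everything outside a large box is kept alive (\emph{wired}). When everything outside the box is deleted (\emph{free}), only finite mutually connected sets are seen. For one layer the difference is immaterial. For two layers, deleting the outside starts a cascade, which could conceivably destroy all large clusters in the box.

The cascade goes back to \cite{Bu}. For two Erd\H{o}s--R\'enyi layers the transition is of first order: the size of the largest mutual cluster jumps from bounded to linear (see Molloy \cite{Mo}, and Jerrum and Makai \cite{JM}). For the square lattice, Son, Grassberger and Paczuski \cite{SGP} and Grassberger \cite{Gr} simulated the largest mutual cluster of a finite system and found a continuous transition, at $p_1=p_2\approx0.576$. On the other hand, Li et al.\ \cite{Li} reported a first-order transition for planar lattices with dependency links of moderate length. We know of no earlier rigorous result on the nature of the transition on the square lattice. Aizenman and Wehr \cite{AW} showed that quenched disorder rules out phase coexistence in a large class of planar equilibrium systems, but a cascade has no free energy to which their argument applies. In fact, some planar cascades with independent disorder do collapse abruptly \cite{TB}. This leaves the following questions.

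\begin{itemize}
\item (1.) Is there phase coexistence? That is, for some parameters, can $M$ be non-empty without being the limit of the clusters obtained with free boundary conditions?
\item (2.) Does the law of $|\cC(0)|$ jump at the threshold, as it does for random graphs?
\item (3.) Is the density of the largest mutual cluster of a large box given by $\theta$?
\end{itemize}

Our main result answers question (1) in the negative.

\begin{thm}\label{main}
For all $L\ge2$ and $p_1,\dots,p_L\in(0,1)$, almost surely every finite subset of $M$ is contained in a finite mutually connected set.
\end{thm}

This settles question (2) as well, and question (3) away from the threshold.

\begin{cor}\label{cor}
Let $p_1=\dots=p_L=p$ and $p_c=\inf\{p:\theta(p)>0\}$.
\begin{itemize}
\item (a) For every $s$, the function $p\mapsto P_p(|\cC(0)|\ge s)$ is continuous on $(0,1)$.
\item (b) The function $\theta$ is continuous at every $p\ne p_c$.
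\item (c) For $p\ne p_c$, the size of the largest mutually connected subset of $[1,N]^2$, divided by $N^2$, converges in probability to $\theta(p)$.
\end{itemize}
\end{cor}

The simulations also predict that $\theta(p_c)=0$, and we do not prove this. What follows from (a) is that, if $\theta$ did jump, then for each $s$ the density of finite clusters with at least $s$ vertices would approach at least $\theta(p_c)$ as $p\uparrow p_c$.

The difficulty is that a union of viable sets is viable, but an intersection need not be. It is easy to find long curves at which a cascade stops. However, where two of them form a convex corner, a new cascade may start. We distinguish two cases. If the curves are rough, they bend enough to be assembled without convex corners. If they are often straight, then large holes in $M$ are very rare, and the corners can be closed with probability bounded away from $0$.

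\section{Proof of Theorem \ref{main}}

We may assume that $\theta>0$, so that $M\neq\emptyset$ a.s.\ by ergodicity. We write $B(x,r)$ for the closed Euclidean ball, and $c,C$ for positive constants which may depend on $L,p_1,\dots,p_L$. By FKG we mean Harris' inequality for increasing events. We will prove the following.

\begin{prop}\label{prop}
There is a $C$ such that
$$\limsup_{n\to\infty}P\big(M\cap B(0,n)\text{ lies in a mutually connected subset of }B(0,Cn)\big)>0.$$
\end{prop}

This implies the theorem. Indeed, the events that $M\cap B(0,n)$ lies in a finite mutually connected set decrease with $n$. Their intersection is translation invariant and has positive probability, hence probability $1$.

\subsection{Faces and pinned paths}

An edge is \emph{attached} to a set if it has an endpoint in it. For a configuration $\om$ and a set $\Lambda$, let $\om^\Lambda$ be obtained by opening, in all layers, all edges not attached to $\Lambda$.

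Draw in the plane the vertices of $M$ and the $i$-open edges between them. The components of the complement of this drawing are the \emph{$i$-faces}, or simply \emph{faces}. A face \emph{touches} a set if its closure meets it. We use three facts.

\begin{itemize}
\item (F1) Opening edges enlarges $M$, and each new face is contained in an old one.
\item (F2) The boundary of a bounded $i$-face is connected, since the drawing has no finite component. So two vertices of $M$ on a lattice path $\sigma$ are joined by an $i$-open path in $M$ along the boundaries of the $i$-faces touching $\sigma$, if these are bounded.
\item (F3) Let $H$ be a finite component of $\Z^2\setminus M(\om)$, and let $\om'$ agree with $\om$ on the edges attached to $H$. Then $M(\om')\cap H=\emptyset$, because $M(\om)\cup(M(\om')\cap H)$ is viable for $\om$. In particular, a bounded face whose closure lies in a ball $\Lambda$ is contained in a face of $\om^\Lambda$.
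\end{itemize}

Let $q(k)$ be the probability that $B(0,k)$ meets a face of diameter at least $k$.

\begin{lem}\label{small}
$q(k)\to0$. In particular, all faces are a.s.\ bounded.
\end{lem}

\begin{proof}
K\"ohler-Schindler and Tassion \cite[Theorem 1]{KT} proved the following. For each $\rho\geq 1$ there is a homeomorphism $\psi$ of $[0,1]$ such that, for every positively associated bond percolation invariant under the symmetries of $\Z^2$, the probability of crossing $[-\rho n,\rho n]\times[-n,n]$ the long way is at least $\psi$ of the probability of crossing it the short way. This applies to the dual of the drawing in layer $i$.

A face as in the definition of $q(k)$ gives a short dual crossing of one of boundedly many rectangles of size of order $k$. If $q(k)\not\to0$, then by the above and FKG there is a dual circuit around $B(0,ck)$ with probability not tending to $0$. Such a circuit surrounds no vertex of $M$, which contradicts $M\ne\emptyset$ a.s.
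\end{proof}

Thus, for each $\ep>0$, with probability tending to $1$ all faces meeting $B(0,n/\ep)$ have diameter less than $\ep n$. We refer to this as \emph{faces are small}.

Let $\gamma$ be an oriented self-avoiding path in the dual lattice, of diameter $D\geq1$. Each of its steps crosses an edge, whose endpoint on the left is called a \emph{left vertex}. We call $\gamma$ \emph{pinned} if, for each left vertex $x$ and each $i$, there is an $i$-open \emph{escape path} from $x$ to the outside of $B(x,10D)$ which does not cross $\gamma$, and all of whose vertices $y$ belong to $M(\om^{B(y,10D)})$.

This event is increasing, and depends only on edges within distance $30D$ of $\gamma$. Subpaths of pinned paths are pinned. By (F3), the escape paths lie in $M$ as soon as all faces within distance $11D$ of $\gamma$ have diameter less than $D$. Lattice translations and rotations preserve the probability of being pinned, and so do reflections, provided that the orientation is reversed.

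By Peierls' argument there is an $\ep_0>0$ with the following property. Suppose that each site of $k\Z^2$ is marked with probability at most $\ep_0$, and that its mark depends only on edges within distance $200k$. Then, for $t\ge10$, with probability at least $1-2^{-t}$ no curve of diameter at least $tk$ meeting $B(0,k)$ has all its points nearest to marked sites.

For $k\ge10$, let $\ell(k)$ be the least $\ell$ such that, with probability greater than $\ep_0$, the ball $B(0,2k)$ contains a pinned path of diameter at least $k$ with at most $\ell$ steps.

\begin{lem}\label{length}
We have $\ell(k)\le Ck^2$. For $t\ge10$, the probability that $B(0,k)$ meets a pinned path of diameter at least $tk$ with fewer than $\ell(k)$ steps is at most $2^{-t}$.
\end{lem}

\begin{proof}
Mark $y$ if $B(y,2k)$ contains a pinned path of diameter at least $k$ with fewer than $\ell(k)$ steps. The second assertion then follows from the choice of $\ep_0$, also if $\ell(k)=\infty$.

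Now close all edges attached to $B(0,n)$. The new configuration has an absolutely continuous law, so the component of the complement of its set $M$ containing $B(0,n)$ is a.s.\ finite. The outer boundary of this component, oriented clockwise, is pinned in the new configuration, and hence in the original one. So a.s.\ there is a pinned circuit around $B(0,n)$. If $\ell(k)=\infty$, the second assertion bounds the probability of this by $C2^{-n/k}$, a contradiction. Thus $\ell(k)$ is finite, and then it is at most $Ck^2$ by self-avoidance.
\end{proof}

By the lemma and a union bound, we can fix an integer $K\ge10^5$ such that $\ell(Kk)\ge\ell(k)$ for all $k\geq10$.

Call a number $n$ \emph{$\delta$-straight} if there is an $n\times(n/1000)$ rectangle, in any position and direction, which with probability at least $1-\delta$ contains a pinned path from a specified short side to the other (up to distance $1$). Let $G_\delta(j)$ be the number of $\delta$-straight numbers among $K,K^2,\dots,K^j$. The two cases of the proof are according to whether or not
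\begin{equation}\label{S}
\liminf_{j\to\infty}G_\delta(j)/j\ge1/10\qquad\text{for every }\delta>0.
\end{equation}

\subsection{The rough case}

In this subsection we prove Proposition \ref{prop} when \eqref{S} fails for some $\delta$. Distances between curves are Fr\'echet distances, and arcs are always non-constant.

\medskip\noindent\emph{Step 1: a limit curve.}
The use of shortest crossings to control tortuosity is taken from Bollob\'as and Riordan \cite{BR}. Put $\Phi(j)=\log_K\ell(K^j)+10G_\delta(j)$. Then $\Phi(j)\le3j+C$ for infinitely many $j$, so $\Phi(j)-4j$ has infinitely many running minima. Both terms of $\Phi$ are non-decreasing. Hence at such a minimum $j$, with $n=K^j$, we have for all $t<j$
$$\ell(n)\le K^{4t}\ell(nK^{-t}),\qquad G_\delta(j)-G_\delta(j-t)\le0.4\,t.$$
From now on $n$ runs through these values. After passing to a subsequence, there are infinitely many $t$ such that $nK^{-t}$ is not $\delta$-straight for all large $n$.

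With probability greater than $\ep_0$ there is a pinned path in $B(0,2n)$ of diameter at least $n$ with at most $\ell(n)$ steps. Choose $t_0\geq 10$ so large that $\sum_{t\ge t_0}CK^{2t}2^{-t^2}<\ep_0/2$. By Lemma \ref{length}, outside an event of probability $\ep_0/2$, for all $t_0\le t<j$ each subpath of diameter at least $t^2nK^{-t}$ has at least $\ell(nK^{-t})$ steps. The path can then be cut into at most $K^{4t}+1$ pieces of diameter at most $t^2nK^{-t}+1$.

A bounded family of curves is precompact if, for each $\ep$, its members can be cut into a uniformly bounded number of pieces of diameter at most $\ep$ (see \cite{AB}). So, along a further subsequence, we obtain a non-zero finite measure $\mu$ on curves in $B(0,2)$ of diameter at least $1$ such that, for every open set $O$ of curves,
\begin{equation}\label{port}
\liminf_n P(\text{there is a pinned path in }nO)\ge\mu(O).
\end{equation}

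\medskip\noindent\emph{Step 2: the limit curve is nowhere flat.}
Call an arc \emph{flat} if, in some orthonormal coordinates, its first coordinate increases by some $r>0$ between the endpoints and its second coordinate has total variation less than $\ep_1r$. We claim that, for $\ep_1=\ep_1(\delta)$ small, $\mu$-almost no curve has a flat subarc.

Let $\eta=K^{-t}$, with $t$ one of the values found in Step 1, and let $a=\eta/10^4$. Given a flat arc, divide the range of its first coordinate into $N=\lfloor r/100\eta\rfloor$ slabs of width $100\eta$. Cut the arc at its first visits to their boundaries. Keep track of a reference height, which moves by $\pm a$ whenever the height of the arc gets at distance $a$ from it. It moves at most $2\cdot10^6\ep_1N$ times. If $\ep_1$ is small, there are at most $(1-\delta)^{-N/4}$ ways to distribute these signed moves among the slabs, and at least $N/2$ slabs receive no move.

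In each such slab, every curve within distance $a$ of the arc crosses the $\eta\times(\eta/1000)$ rectangle placed at the reference height in the middle of the slab. After scaling by $n$, the events that these rectangles are crossed by pinned paths are independent, and each has probability less than $1-\delta$. Specifying $N$, the direction and the starting point with sufficient precision costs a factor $\eta^{-C}$. By \eqref{port}, the curves having a flat subarc with $r\ge r_1$ have $\mu$-measure at most $\eta^{-C}(1-\delta)^{cr_1/\eta}$. Letting $t\to\infty$ proves the claim.

Fix a curve $\Gamma$ in the support of $\mu$ with no flat subarc. No subarc of $\Gamma$ is rectifiable or contained in a line, since such arcs have flat subarcs.

Fix also a non-principal ultrafilter on our sequence of $n$'s, and call a sequence of events \emph{frequent} if its probabilities have a positive limit along it. If a finite union is frequent, so is one of its terms. A finite intersection of frequent increasing events is frequent, by FKG. By \eqref{port}, for each $\ep>0$ it is frequent that some pinned path is within distance $\ep n$ of $n\Gamma$.

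\medskip\noindent\emph{Step 3: caps.}
A \emph{cap} is a simple counterclockwise loop consisting of a piece of a pinned path (the \emph{rim}) and a line segment (the \emph{base}). For a unit vector $u$, call an arc $\alpha$ \emph{$u$-supported}, with constants $\kappa,\rho>0$, if for every $\ep>0$ it is frequent that there is a cap such that:
\begin{itemize}
\item a piece of the rim is within distance $\ep n$ of $n\alpha$;
\item for each $y\in n\alpha$, the cap lies in $B(y,\rho n)$, and $\langle x-y,u\rangle\le-\kappa n$ for all $x$ in the base.
\end{itemize}
Subarcs and translates of $\alpha$ inherit this property. So do its quarter turns, with $u$ turned accordingly. If $|u'-u|\le\kappa/2\rho$, then $\alpha$ is $u'$-supported with constants $\kappa/2,\rho$.

\begin{lem}\label{caps}
Every subarc $\beta$ of $\Gamma$ has a subarc on which $h=\langle\cdot,u\rangle$ is monotone, or one which is $u$-supported or $(-u)$-supported.
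\end{lem}

\begin{proof}
Suppose that there is no monotone subarc. Shortening $\beta$, and replacing $u$ by $-u$ if necessary, we may assume that $h$ attains its minimum only at the start of $\beta$, and its maximum only at the end. We regard $u$ as pointing upwards. As $h$ is not monotone, $\beta$ goes somewhere from strictly above to strictly below a strip $T=\{s\le h\le s'\}$, with $s<s'$.

A pinned path close to $n\beta$ therefore contains a piece $\gamma$ which crosses a horizontal strip containing $nT$ from bottom to top, and which traverses $nT$ downwards at least once. The rightmost traversal $Y$ of $nT$ goes upwards, because it borders the region to the right of $\gamma$. Immediately before or after $Y$ there is a downward traversal $X$, and it lies to the left of $Y$.

If $X$ comes after $Y$, the piece from the start of $Y$ to the end of $X$ runs above the lower side of $nT$, from right to left. If $X$ comes before $Y$, the piece from the start of $X$ to the end of $Y$ runs below the upper side, from left to right. Either way we get the rim of a cap whose base is on a side of $nT$.

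Cut $\beta$ once and for all into finitely many subarcs of diameter less than $(s'-s)/10$. The part of $Y$ crossing the half of $nT$ far from the base follows one of them entirely. So for each small $\ep$, one of finitely many alternatives (a subarc and a side of $T$) is frequent. One alternative works for arbitrarily small $\ep$, hence for all $\ep$.
\end{proof}

\noindent\emph{Step 4: crossing pairs.}
Say that two arcs \emph{meet stably} if any two curves sufficiently close to them intersect. We claim that for every $u$ there are $\kappa,\rho$ and arbitrarily small arcs $\alpha,\alpha'$ which meet stably and are both $u$-supported with these constants.

Suppose first that some subarc of $\Gamma$ has nowhere dense image. The functions $\langle\cdot,u\rangle$ and $\langle\cdot,u^\perp\rangle$ cannot both be monotone on a subarc, since it would be rectifiable. So Lemma \ref{caps}, applied at most twice and followed by a rotation, gives a nowhere dense $u$-supported arc. It has arbitrarily small subarcs $\alpha,\alpha'$ whose chords $w,w'$ are not parallel. By nowhere density there is a $v$ such that, for all $z\in v+\Z w+\Z w'$, neither of $\alpha$ and $\alpha'+z$ contains an endpoint of the other. The infinite curves $\bigcup_j(\alpha+jw)$ and $\bigcup_j(\alpha'+v+jw')$ have intersection number $\pm1$. Hence some $\alpha'+z$ has non-zero intersection number with $\alpha$, and these two arcs meet stably.

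Otherwise no subarc of $\Gamma$ is monotone in any direction, since such a subarc would be nowhere dense. Applying Lemma \ref{caps} twice, we find an arc which is supported both in one of the directions $\pm u$ and in one of the directions $\pm u^\perp$. Take a small subarc $\alpha_0$ of it whose diameter is attained only by its pair of endpoints, and let $e$ be the direction of its chord. Then $\alpha_0$ is strictly wider in direction $e$ than in direction $e^\perp$. One of $\pm\alpha_0$ is $u$-supported, and so is one of the two quarter turns of $\alpha_0$. These two arcs can be translated to form a cross, and then they meet stably. This proves the claim.

\medskip\noindent\emph{Step 5: a ring of caps.}
By compactness of the circle we can choose $\kappa,\rho$ so that each direction has a neighbourhood for which the claim holds with one pair and these constants, the pair being as small as we like. Meeting stably is preserved under small translations. So translates of $\alpha$ and $\alpha'$, taken alternately, can be chained along any path, with consecutive arcs meeting stably.

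Let $R$ be large. Choose finitely many short paths in the annulus $\{R<|x|<R+\kappa/4\}$, crossing one another transversally and forming a circuit around $0$. Follow each by such a chain, made of arcs supported in the radial direction. If $R\geq C\rho^2/\kappa$, the bases of the corresponding caps lie in $B_0=B(0,(R-\kappa/2)n)$. By FKG, it is frequent that faces are small and that there are finitely many caps in $B(0,Cn)$, with bases in $B_0$, whose rims contain a circuit around $B(0,Rn)$.

On this event, let $\Omega$ be the set of vertices separated from infinity by the caps. We show that $M\cap\Omega$ is mutually connected. From $x\in M\cap\Omega$, follow an infinite $i$-open path in $M$ until it is about to leave $\Omega$. The next edge crosses a rim, so we are at a left vertex, inside the corresponding cap. Its escape path lies in $M$, and stays inside the cap until it is within distance $1$ of the base. Thus $x$ is joined, inside $M\cap\Omega$, to a vertex within distance $1$ of $B_0$. By (F2), all such vertices of $M$ are joined to one another in $M\cap B(0,Rn)$. This proves Proposition \ref{prop} in the rough case.

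\subsection{Large faces in the straight case}

For the rest of Section 2 we assume \eqref{S}.

\begin{lem}\label{fast}
For every $a>0$, we have $q(k)=O(k^{-a})$.
\end{lem}

\begin{proof}
Call $y\in k\Z^2$ a \emph{seed} of a configuration $\xi$ if $\xi^{B(y,4k)}$ has a face of diameter at least $k$. Let $b(k)$ be the probability that $0$ is a seed of $\om$. By (F1), (F3) and Lemma \ref{small},
$$b(k)\le Cq(k)\to0,\qquad q(k)\le\sum_{j\ge0}b(2^jk).$$

We first show, following Aizenman and Lebowitz \cite{AL}, that for large $k$ a configuration $\xi$ with finitely many closed edges and a face of diameter at least $k$ has a seed. Start with everything open. Close the closed edges of $\xi$ one by one, and then delete finite clusters, of any layer, one by one. Stop when a face $F$ of diameter at least $k$ first appears. A deleted cluster is surrounded by an earlier face, so it has diameter less than $k$. Hence $F$ has diameter at most $3k+2$. Each cluster deleted in $F$ was cut off by closed edges and previously deleted vertices lying in $F$. These deletions also take place in $\xi^{B(y,4k)}$, where $y$ is the site nearest to a point of $F$. So $y$ is a seed.

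It follows that $b(n)\le Cb(k)$ for $k\le n\le Kk$. We now show that, if $n=Kk$ is $\delta$-straight, then
\begin{equation}\label{rec}
b(n)\le Cb(k)\big(b(k)+4\delta\big),
\end{equation}
with $C$ independent of $\delta$.

Let $\om'=\om^{B(0,4n)}$. For a site $y$, let $\om^*$ be $\om'$ with all edges attached to $B(y,n/100)$ opened. Take four rotated copies of the rectangle in the definition of straightness, centred at distance $n/10$ from $y$ (up to rounding) and running clockwise around $y$. Say that $y$ is \emph{framed} if all four are crossed by paths that are pinned in $\om^*$. This has probability at least $1-4\delta$, and is independent of the event that $y$ is a seed. So \eqref{rec} follows once we show this: if $\om'$ has a framed seed $y$, and no seed at distance more than $n/200$ from $y$, then all its faces have diameter less than $n$.

In that situation $\om^*$ has no seed, so its faces have diameter less than $k$. Let $\Omega\subset B(y,n/6)$ be the set of vertices to the right of all four paths (extended by rays). We check that $M(\om^*)\setminus\Omega$ is viable. From one of its vertices, follow an infinite open path. If this is about to enter $\Omega$, we are at a left vertex, whose escape path avoids $\Omega$ until it leaves $B(y,n/4)$. From outside that ball, (F2) along a half-line leads to infinity without meeting $\Omega$. None of these paths uses the edges that we opened. So the drawings for $\om'$ contain those for $\om^*$ with $\Omega$ removed, and faces of $\om'$ have diameter at most $n/3+2k+2<n$.

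By \eqref{S} and \eqref{rec}, for small $\delta$ and large $j$ we have $b(K^j)\le C^j(5\delta)^{j/11}$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Mutually connected sets at polynomial cost}

A \emph{bar} of size $n$, centred at $0$, is a mutually connected subset of $[-2n,2n]\times[-n/10,n/10]$ which contains $0$ and has vertices with first coordinate $\le-n$ and $\ge n$. Translates and quarter turns of bars are also called bars. Two bars that cross share a vertex, so their union is mutually connected.

\begin{lem}\label{bars}
For $n\ge2$, there is a bar of size $n$ centred at $0$ with probability at least $n^{-C}$.
\end{lem}

\begin{proof}
Write $e^{-\phi(n)}$ for this probability. Four bars of size $20m$, centred at $z\pm(10m,0)$ and $z\pm(0,10m)$, form a \emph{ring}. This is a mutually connected subset of $B(z,50m)$ which contains $z+(10m,0)$ and a circuit around $B(z,7m)$. Take $m=\lceil n^\ep\rceil$, with $\ep$ chosen below, and $n$ large.

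With probability at least $\ep_0$ there is a pinned path of diameter at least $n$ in $B(0,2n)$. After a rotation, it has a subpath from a leftmost to a rightmost point, with horizontal increment at least $n/\sqrt2$. Cut this subpath at a highest point. Each part runs counterclockwise around an upper corner of the bounding box of the subpath, from one side at that corner to the other. One part has horizontal increment at least $n/3$.

Put $h=2m+1/2$. By symmetry and the pigeonhole principle, there are integers $a,a'\geq0$ with $n/3\le\max(a,a')\le4n$ such that, with probability at least $cn^{-4}$, there is a pinned path of diameter at most $4n$ in the quadrant $[h,\infty)^2$, from $(h+a,h)$ to $(h,h+a')$. Consider the following increasing events:
\begin{itemize}
\item there is such a path, and likewise for the three mirror images in the other quadrants, with orientations counterclockwise around $0$;
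\item there is a ring around each of the points $z_{1,3}=(\pm(2m+a),0)$ and $z_{2,4}=(0,\pm(2m+a'))$;
\item all faces meeting $B(0,100n)$ have diameter less than $m$.
\end{itemize}
By Lemma \ref{fast} and FKG, they all occur with probability at least $cn^{-16}e^{-16\phi(20m)}$.

Join the four paths by segments across the axes to get a simple loop. The segments lie inside the circuits of the rings. Let $W$ be the union of the rings, and $\Omega$ the set of vertices inside the loop or inside one of the circuits. We claim that $A=W\cup(M\cap\Omega)$ is mutually connected.

From $x\in M\cap\Omega$, follow an infinite $i$-open path in $M$ until it meets $W$ or is about to leave $\Omega$. In the second case we are at a left vertex, whose escape path stays in $\Omega$ until it meets $W$ or an axis. A vertex of $M$ inside a circuit is joined to that circuit in $A$. Every other vertex of $\Omega$ on an axis lies in $X=[z_1,z_3]\cup[z_2,z_4]$. Finally, the $m$-neighbourhood of $X$ lies in $\Omega$. So the boundaries of the $i$-faces touching $X$ form a connected subgraph of $A$, which contains $M\cap X$ and has a vertex inside each circuit. This proves the claim.

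The set $A$ lies in $B(0,10n)$, and contains two prescribed vertices on a horizontal or vertical line, at distance between $n/2$ and $9n$. Concatenating boundedly many copies gives a bar of any size $N\in[1000n,2000n]$. Hence $\phi(N)\le C_0(\log n+\phi(20m))$ for large $n$, with $C_0$ independent of $\ep$. Take $\ep=1/(4C_0)$. Induction gives $\phi(N)\le C\log N$.
\end{proof}

Using a bounded chain of crossing bars, we obtain the following for large $\rho$.
\begin{equation}\label{join}
\parbox{0.85\textwidth}{Any two vertices of $B(z,0.995\rho)$ lie in a mutually connected subset of $B(z,\rho-1)$ with probability at least $\rho^{-C}$.}
\end{equation}

\subsection{Closing the corners}

Let $n$ be large and such that $2n$ is $(1/10)$-straight. Let $Q$ be the square of side $n$, centred at $0$, with sides parallel to those of the corresponding rectangle. Number its sides counterclockwise by $j$ modulo $4$, and let \emph{corner $j$} be the one between sides $j$ and $j+1$. Choose lattice paths $Z_j\subset Q$, within distance $5$ of side $j$, which together form a circuit around $0$.

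Let $\om_j$ be $\om^Q$ with all edges attached to $Z_j$ closed, and let $N_j=M(\om_j)$. Let $I_j\subset Q$ be the component of $\Z^2\setminus N_j$ containing $Z_j$. Thus $I_j$ is the region destroyed by a cascade started from side $j$.

With probability at least $1/2$, every $I_j$ lies within distance $n/200$ of side $j$. To see this, place a copy of the rectangle along side $j$, at distance between $n/500$ and $n/200$ from it, overshooting $Q$ at both ends and with $0$ on its left. Suppose that it is crossed by a pinned path and that faces are small. Then the vertices of $M\cap Q$ to the left of this path, together with $\Z^2\setminus Q$, form a viable set for $\om_j$. This set contains the left vertices in $Q$, so $I_j$ does not cross the path.

From now on we condition on such values of $I_1,\dots,I_4$. Let $I$ be their union, and let $d(z)$ be the distance from $z$ to $I$. Call an edge \emph{fresh} if it is not attached to $I$, and condition on the other edges too. By (F1) and (F3), opening fresh edges does not change any $I_j$. So the fresh edges have their product law conditioned on an increasing event. By FKG, it suffices to bound increasing events of the fresh edges from below under the product law.

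Let $\om^+$ be $\om^Q$ with all edges attached to $I$ opened, and let $M^+=M(\om^+)$. Then
\begin{equation}\label{agree}
M^+\setminus I=N_j\setminus I\qquad\text{for every }j.
\end{equation}
Indeed, $N_j\subset M^+$. Conversely, let $x\notin N_j\cup I$, and let $H$ be its component in $\Z^2\setminus N_j$. Since $H\ne I_j$, (F3) shows that $H$ misses $M(\om^Q)$, and hence every $N_{j'}$. As $x\notin I_{j'}$, the set $H$ neither meets $I_{j'}$ nor is adjacent to it. So all edges attached to $H$ are fresh, and (F3) gives $x\notin M^+$.

Call a vertex $w\notin I$ \emph{clear} if every face of $\om^+$ touching it has diameter less than $d(w)/10$. Under the product law this fails with probability at most $q(d(w)/10)$. A \emph{wall} at corner $j$ is a mutually connected set within distance $n/20$ of that corner, which is disjoint from $I$ and contains a neighbour of $I_j$ and a neighbour of $I_{j+1}$. Let $E_j$ be the event that there are a wall $W_j$ at corner $j$ and a path $\sigma_j$ of clear vertices from $0$ to $W_j$, staying within distance $n/20$ of the segment from $0$ to that corner. This is an increasing event of the fresh edges.

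We begin with the deterministic part of the argument.

\begin{lem}\label{det}
If $E_1,\dots,E_4$ occur, then $M\cap B(0,n/4)$ lies in a mutually connected subset of $Q$.
\end{lem}

\begin{proof}
Stop $\sigma_j$ at its first vertex $z_j$ in $W_j$, and let $W=\bigcup W_j$. The walls and the paths avoid $I$, so they lie inside the circuit $\bigcup Z_j$. Each $W_j$ meets $N_j$, and hence is contained in $M^+$.

Let $\lambda_j$ be a closed lattice walk which follows $\sigma_{j-1}$ from $0$ to $z_{j-1}$, goes through $W_{j-1}$ to $I_j$, then through $I_j$ to $W_j$, then through $W_j$ to $z_j$, and returns along $\sigma_j$. Let $V_j\subset Q$ be the set of vertices which are on $\lambda_j$, or around which $\lambda_j$ has non-zero winding number. We will show that
$$A=W\cup\bigcup_j(N_j\cap V_j)$$
is the required set.

In the sum of the $\lambda_j$, the paths $\sigma_j$ cancel. What remains is a closed walk in $I\cup W$ which winds once around $0$. So the component $U$ of $0$ in $\Z^2\setminus(I\cup W)$ is covered by the sets $V_j$. By \eqref{agree}, $A\supset M^+\cap U\supset M\cap B(0,n/4)$.

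Fix a layer $i$. A vertex of $N_j\cap V_j$ has an infinite $i$-open path in $N_j$, for $\om_j$. This path stays in $V_j$ until it meets $\lambda_j$. It avoids $I_j$, so this happens in $W\cup\sigma_{j-1}\cup\sigma_j$. Next, by (F2), each vertex of $M^+\cap\sigma_j$ is joined to $z_j$ along boundaries of $i$-faces of $\om^+$ touching $\sigma_j$. Since $\sigma_j$ is clear, this connection avoids $I$ and the other walls. It uses only fresh edges, and lies in $M^+\cap U\subset A$ until it meets $W_j$.

So every vertex of $A$ is joined in $A$ to a wall. Finally, the first vertices of $M^+$ on the four paths $\sigma_j$ either all equal $0$, or all lie on the boundary of the $i$-face containing $0$. So the four walls are joined to one another in $A$.
\end{proof}

It remains to show that $P(E_j)\ge c$ under the product law, uniformly in $n$ and $I$. Take $j=1$. Put $g(z)=\operatorname{dist}(z,I_1)-\operatorname{dist}(z,I_2)$, and call a point $z\in\mathbb R^2$ \emph{balanced} if $g(z)=0$. Let $[z]$ denote a vertex nearest to $z$. We fix a large constant $r_0$. Below, the exponents will not depend on $r_0$, but $c$ will.

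\begin{lem}\label{neck}
There is a $C_1$ with the following property. Let $z\in Q$ be balanced, within distance $n/50$ of corner $1$, and such that $r_0\le d(z)\le2\sqrt n$. Then there is a lattice path in $B(z,4d(z))$, starting at $[z]$, such that:
\begin{itemize}
\item (i) all its vertices are clear with probability at least $0.9$;
\item (ii) with probability at least $c\,d(z)^{-C_1}$, its endpoint belongs to a wall contained in $B(z,4d(z))$.
\end{itemize}
\end{lem}

\begin{proof}
We first describe one \emph{move}. Let $y$ be a point with $\rho=d(y)>r_0^2$, and let $x\in I$ be at distance $\rho$ from $y$. We find a vertex $y'$ with $\sqrt\rho-1\le d(y')\le\sqrt\rho$ such that:
\begin{itemize}
\item with probability at least $\rho^{-C}$, the vertices $[y]$ and $y'$ lie in a mutually connected subset of $B(y,1.1\rho)\setminus I$;
\item there is a curve from $y$ to $y'$, of length at most $3\rho$ and at distance at least $\sqrt\rho-1$ from $I$, which follows the segment $[y,x]$ until it is at distance $\rho/10$ from $x$, and then stays in $B(x,\rho/5)$.
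\end{itemize}

Take any possible bar of size $\rho/100$, parallel to the axis closest in direction to $x-y$. Slide its centre from $[y]$ to $x$ along a lattice path within distance $1$ of $[y,x]$. Stop as soon as one of its vertices, $y'$, is within distance $\sqrt\rho$ of $I$. The bar then avoids $I$, and a vertex $y''$ at its rear end lies in $B(y,0.995\rho)$. There are at most $C\rho^5$ possibilities for $y'$, $y''$ and the final centre. By Lemma \ref{bars} and translation invariance, for one of them there is a bar avoiding $I$, with that centre and containing $y'$ and $y''$, with probability at least $\rho^{-C}$. Join $[y]$ to $y''$ by \eqref{join} and FKG. For the curve, follow $[y,x]$ until distance $\rho/10$ from $x$, go straight to the position that the vertex $y'$ had at that stage of the sliding, and follow its trajectory.

Now start at a balanced point $z$, with $\rho=d(z)$, and make moves until we reach a point $\tilde z$ with $d(\tilde z)\le r_0^2$. For the first move, if there is one, choose $x\in I_1$. There are two possibilities.

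If $g(\tilde z)\le0$, a vertex of $I$ nearest to $\tilde z$ can be taken in $I_1$. A monotone lattice path from it to $[\tilde z]$ avoids $I$ after its first vertex. It has bounded length, so it is open in all layers with probability at least $c$. The logarithms of the successive values of $d$ sum to at most $2\log\rho$. Hence, by FKG, with probability at least $c\rho^{-2C}$ there is a mutually connected subset of $B(z,1.5\rho)\setminus I$ containing $[z]$ and a neighbour of $I_1$.

If $g(\tilde z)>0$, note that $g\le0$ on the segment $[z,x]$. So the curves of the moves contain a balanced point $z^*\in B(x,\rho/2)$, and $r_0-1\le d(z^*)\le\rho/2$. By Lemma \ref{fast}, for large $r_0$, the vertices within distance $1$ of the curve of a move made at distance $\rho'$ from $I$ are all clear with probability at least $1-1/\rho'$. Therefore those along the curves from $z$ to $z^*$ are all clear with probability at least $1-2/d(z^*)$.

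Do the same with $I_1$ and $I_2$ exchanged. If the second possibility occurs for either of them, replace $z$ by $z^*$ and start again. Since $d$ is at least halved each time, we end at a balanced point where the first possibility occurs for both. There, FKG gives a wall with the probability stated in (ii). A lattice path along the curves leading to this point lies in $B(z,4d(z))$, as does the wall. It is clear with probability at least $1-4/(r_0-1)\ge0.9$.
\end{proof}

Consider the triangle spanned by corner $1$ and the midpoints of sides $1$ and $2$. The function $g$ has opposite signs at these midpoints, so its zero set separates them in the triangle. Hence it contains a continuum from the segment joining the midpoints to $\partial Q$. This continuum stays within distance $n/100$ of the diagonal, and it crosses the circuit $\bigcup Z_j$. Let $\sigma$ be a self-avoiding lattice path which starts at $0$, follows the diagonal, and then stays within distance $1$ of the continuum until it reaches $I$.

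Put $a=C_1+5$, and stop $\sigma$ as soon as the sum of $d(w)^{-a}$ over its vertices reaches $(2r_0)^{-a}$. This happens at the latest when $d\le2r_0$. For large $r_0$, Lemma \ref{fast} shows that all vertices of the stopped path are clear with probability at least $0.9$.

The vertices with $d(w)>\sqrt n$ contribute $o(1)$ to the sum. Each other vertex $w$ is within distance $1$ of a point to which Lemma \ref{neck} applies. Go through these vertices in order of increasing $d(w)$, and keep $w$ if $B(w,5d(w))$ is disjoint from the balls already kept. A kept vertex $w$, with those that it excludes, contributes at most $Cd(w)^{2-a}$ to the sum. Hence $\sum d(w)^{-C_1}\ge c$, the sum being over the kept vertices.

For a kept $w$, let $A_w$ be the event in Lemma \ref{neck}(ii). Let $F_w$ be the event that $\sigma$ and the path in Lemma \ref{neck} are clear, together with a connection of length at most $4$ between them. For large $r_0$ we have $P(F_w)\ge3/4$, and $A_w\cap F_w\subset E_1$. The events $A_w$ are independent, and $S=\sum P(A_w)\ge c$.

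If some $P(A_w)\ge1/8$, then FKG gives $P(E_1)\ge3/32$. Otherwise, discard vertices until $\min(c,1/8)\le S\le1/4$. By FKG and inclusion--exclusion,
$$P(E_1)\ge\sum_wP(A_w\cap F_w)-\frac12\sum_{w\ne w'}P(A_w)P(A_{w'})\ge\frac34S-\frac12S^2\ge\frac S2.$$

So each $E_j$ has probability at least $c$. By FKG and Lemma \ref{det}, the set $M\cap B(0,n/4)$ lies in a mutually connected subset of $Q$ with probability at least $c^4/2$. By \eqref{S}, this holds for arbitrarily large $n$. Proposition \ref{prop}, and with it Theorem \ref{main}, is proved. $\square$

\section{Proof of Corollary \ref{cor}}

An infinite mutually connected set is viable. So Theorem \ref{main} shows that, almost surely, $\cC(0)$ is the union of the finite mutually connected sets containing $0$, and is infinite exactly when $0\in M$.

\medskip\noindent(a) It follows that $\{|\cC(0)|\ge s\}$ is a.s.\ an increasing union of local events. Its probability is therefore lower semicontinuous in $p$. On the other hand, the mutual clusters of $0$ in $\om^{B(0,n)}$ decrease with $n$. If their intersection is finite, they are eventually equal to $\cC(0)$. If it is infinite, it is viable, so $0\in M$ and $\cC(0)$ is a.s.\ infinite. Thus the event is also a.s.\ a decreasing intersection of local events, and its probability is upper semicontinuous.

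\medskip\noindent(b) By (a), the non-decreasing function $\theta$ is an infimum of continuous functions, so it is right-continuous. For left-continuity at $p>p_c$ we argue as in \cite{BK}. Use the standard monotone coupling, and take $p'\in(p_c,p)$. If $0\in M$ at $p$, then by Theorem \ref{main} some finite mutually connected set contains $0$ and a vertex which belongs to $M$ at $p'$. Almost surely this set is still mutually connected slightly below $p$, and so $0\in M$ there too.

\medskip\noindent(c) By the ergodic theorem, the density of vertices $x$ with $|\cC(x)|\ge s$ is $P(|\cC(0)|\ge s)$, which tends to $\theta(p)$ as $s\to\infty$. This gives the upper bound, for every $p$.

Let $p>p'>p_c$. By Proposition \ref{prop}, Lemma \ref{small} and (F2), there are arbitrarily large $n$ for which, with $P_{p'}$-probability at least $c$, some mutually connected subset of $B(0,Cn)$ contains a circuit around $0$ in the annulus $0.50n\le|x|\le0.51n$.

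Friedgut and Kalai \cite{FK} proved that, for an increasing event of $m$ Bernoulli variables which is invariant under a transitive group, $P_{p'}\ge\ep$ implies $P_p\ge1-\ep$ whenever $p-p'\ge C\log(1/2\ep)/\log m$. As in \cite{BR}, we apply this on a torus, of side $10Cn$, to the event that some translate of the above event occurs. At $p$ its probability tends to $1$.

Call $y$ \emph{good} if some mutually connected subset of $B(y,2Cn)$ contains a circuit around $y$ in the annulus $0.49n\le|x-y|\le0.52n$. The last event on the torus is contained in a union of boundedly many events that a given point is good. By the square-root trick, $P_p(0\text{ is good})\to1$ along our sequence.

Fix a large $n$ in this sequence. The good sites of $\lfloor n/2\rfloor\Z^2$ form a finite-range dependent percolation of density close to $1$, and the circuits of neighbouring good sites intersect. By Peierls' argument, for each $\ep>0$, with probability tending to $1$ as $N\to\infty$, some mutually connected set $J\subset[1,N]^2$ contains a circuit around $[\ep N,(1-\ep)N]^2$. Adding to $J$ the vertices of $M$ inside this circuit keeps it mutually connected. The ergodic theorem now gives the lower bound. $\square$

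\end{document}
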